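\documentpreamblefix
```
```latex
\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sym}{\mathbf{S}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{On Zariski Multiplets of Branch Curves from Fibre Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"onne and Penegini on large Zariski multiplets of
irreducible plane curves with nodes and cusps. We project fibre bundles $(C\times D)/G$ for which
the branching of $C\to C/G$ can be read off from the fundamental group by the Lefschetz fixed
point formula. The multiplets are then obtained by counting subsets of $(\ZZ/2\ZZ)^k$, with no
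use of moduli spaces or rigidity theorems.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Two irreducible complex plane curves may have the same degree and the same types of singularities
and still be embedded in $\PP^2$ in topologically different ways. Artal \cite{artal94} called
them a \emph{Zariski pair}, after Zariski's sextics with six cusps. We are concerned with the
quantitative side of this phenomenon:
\begin{quote}
How many embedded topological types can occur among irreducible curves of degree $d$ with
prescribed numbers of nodes and cusps?
\end{quote}

A lower bound requires two things, cf.\ the survey \cite{ACT08}:
\begin{enumerate}
\item[(I)] a large supply of curves with equal numerical data,
\item[(II)] a topological invariant which tells them apart.
\end{enumerate}
For (I), L\"onne and Penegini \cite{LP20} take the branch curves of generic projections of
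bicanonically embedded regular surfaces isogenous to a product. For (II) they recover the
fundamental group of the surface from the group of the curve complement and its meridians. Their
proof relies on Catanese's weak rigidity theorem \cite{cat00,cat03}, their own count of
components of moduli spaces \cite{LP16}, Bombieri's work on bicanonical maps \cite{B73}, and
Kulikov's solution of the Chisini conjecture for generic projections \cite{K08}.

We keep their plan but change the surfaces, and we need none of these four results. Let $E$ be a
curve, $G=H_1(E,\ZZ/2\ZZ)$, and $D\to E$ the corresponding unramified $G$-covering. For any
$G$-covering $C\to\PP^1$ the surface $S=(C\times D)/G$ is a fibre bundle over $E$. The point of
this choice is that $C\times D\to S$ is a \emph{canonical} covering: it is defined by the free
part of $H_1(S,\ZZ)$, reduced modulo $2$. Thus $\pi_1(S)$ determines the character of $G$ on
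$H_1(C\times D)$, hence the set of elements of $G$ with a fixed point on $C$, up to $\Aut(G)$.
This set can be prescribed almost at will, and $G$ has far more subsets than automorphisms.

\begin{theo}\label{thm main}
For infinitely many $d$ there exists a Zariski multiplet of $N_d$ irreducible plane curves of
degree $d$, whose singularities are
\[
n_d=\frac12d^2-\frac{233}{28}d \mbox{ nodes}\quad\mbox{and}\quad c_d=\frac{135}{28}d \mbox{ cusps},
\]
with $\log_2N_d\geq\sqrt{d/(28\log_2d)}$. In particular, given $\varepsilon>0$, all but finitely
many of these $d$ satisfy
\[
\log_2N_d\quad\geq\quad(\tfrac8{14}d)^{\frac1{2+\varepsilon}}.
\]
\end{theo}

The last inequality is the main theorem of \cite{LP20}. Before that paper, Artal and Tokunaga
\cite{AT04} had found multiplets of size linear in the degree, and Degtyarev \cite{D09}
exponentially many equisingular deformation families, which were not shown to differ
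topologically.

Several ingredients are borrowed. Deducing Zariski pairs from the uniqueness of a generic
covering goes back to Kulikov \cite[\S5]{K99}, \cite{K98}. We prove the uniqueness we need in
Proposition~\ref{prop_unique} by his method \cite[\S2]{K99}, the Hodge index theorem on a fibre
product; see \cite{KK00} for its extension to singular surfaces. We arrange the argument so that
nothing has to be known about the second covering at nodes and cusps. Generating systems of
$(\ZZ/2\ZZ)^k$ with entries repeated in pairs appear in \cite{LP16}, and
Lemma~\ref{lem_numbers} is a classical computation, carried out as in \cite{LP20}. Apart from
textbook results we quote only the Riemann existence theorem and the description of a generic
projection (Theorem~\ref{thm_generic}).
\medskip

The paper has three further sections. In Section~2 we construct the surfaces and distinguish
their fundamental groups. In Section~3 we pass to their branch curves and obtain Zariski pairs.
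In Section~4 we count them and prove Theorem~\ref{thm main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on fibre bundles isogenous to a product}

We work over $\mathbb C$ and write $e$ for the topological Euler number. The \emph{Riemann
existence theorem} is used in the form of \cite{GrRe58}: a finite unramified covering of the
complement of a divisor in a complex manifold $Y$ extends uniquely to a finite covering of $Y$ by
a normal space, which is projective if $Y$ is.

Fix an integer $h\geq4$ and a smooth projective curve $E$ of genus $h$. Put
\[
G=H_1(E,\ZZ/2\ZZ)\cong(\ZZ/2\ZZ)^{2h},\qquad r=|G|=4^h,
\]
and let $D\to E$ be the unramified $G$-covering given by the natural map $\pi_1(E)\to G$.

\begin{defin}
A subset $T\subset G\setminus\{0\}$ is \emph{admissible} if $|T|=r/2$.
\end{defin}

An admissible set generates $G$, since a proper subgroup has fewer than $r/2$ non-zero elements.
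Listing each of its elements twice, we get $r$ generators with sum zero. They are the local
monodromies of a connected $G$-covering $C_T\to\PP^1$ with $r$ branch points. For $g\neq0$ we
have by construction
\begin{equation}\label{eq_fix}
g\mbox{ has a fixed point on }C_T\quad\Longleftrightarrow\quad g\in T.
\end{equation}
As $G$ acts freely on $D$, the quotient by the diagonal action
\[
S_T=(C_T\times D)/G
\]
is a smooth projective surface, isogenous to a product in the sense of \cite{cat00}. The map
$f\colon S_T\to D/G=E$ is a fibre bundle with fibre $C_T$, and $C_T\times D\to S_T$ is the
pull-back of $D\to E$ by $f$.

\begin{lem}\label{lem_2K}
The canonical class $K$ of $S_T$ satisfies $K^2=2e(S_T)=2(h-1)r(r-4)$, and $2K$ is very ample.
\end{lem}

\begin{proof}
Computing on $C_T\times D$ gives $K^2=2e(S_T)=2e(C_T)e(D)/r$. By Riemann--Hurwitz,
$e(C_T)=-r(r-4)/2$ and $e(D)=-2r(h-1)$.

Let $F,F'$ be fibres of $f$, possibly equal. Since $\deg K_E>2$, the divisors $K-F$ and $K-F-F'$
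pull back to sums of divisors of positive degree on the two factors of $C_T\times D$. So they
are ample, and $H^1(2K-F)=H^1(2K-F-F')=0$ by Kodaira vanishing. Hence both restriction maps
\[
H^0(2K)\to H^0(F,2K_F),\qquad H^0(2K-F)\to H^0(F',2K_{F'})
\]
are onto. The fibres have genus at least $3$, so their bicanonical systems are very ample. The
first map thus shows that $|2K|$ embeds every fibre. The second shows that $|2K-F|$ has no base
points. Therefore the members of $F+|2K-F|$ separate the points of $F$ from the points outside
$F$, and separate the tangent vectors transversal to $F$.
\end{proof}

The next statement takes the place of the rigidity theorem and of the description of the moduli
space.

\begin{prop}\label{prop_pi1}
Let $T,T'$ be admissible. If $\pi_1(S_T)\cong\pi_1(S_{T'})$, then $T'=\alpha(T)$ for some
$\alpha\in\Aut(G)$.
\end{prop}

\begin{proof}
The map $f_*\colon H_1(S_T,\ZZ)\to H_1(E,\ZZ)$ is onto, as the fibres are connected. Its kernel
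is the torsion subgroup, because $C_T/G=\PP^1$ gives
\[
H^1(S_T,\QQ)=H^1(C_T,\QQ)^G\oplus H^1(D,\QQ)^G=H^1(E,\QQ).
\]
So, with $\Gamma=\pi_1(S_T)$, the subgroup $\Pi=\pi_1(C_T\times D)$ is the kernel of
\[
\Gamma\longrightarrow(\Gamma^{ab}/\mathrm{torsion})\otimes\ZZ/2\ZZ\;=\;G.
\]
An isomorphism $\pi_1(S_T)\to\pi_1(S_{T'})$ therefore respects these subgroups. It induces an
automorphism $\alpha$ of $G$, and an isomorphism
$H_1(C_T\times D,\QQ)\to H_1(C_{T'}\times D,\QQ)$ which carries the action of $g$ to that of
$\alpha(g)$, since $G=\Gamma/\Pi$ acts on $\Pi^{ab}$ by conjugation.

By the Lefschetz formula, a non-trivial holomorphic involution of a curve with $k$ fixed points
has trace $2-k$ on $H_1$. So the trace of $g\neq0$ on $H_1(C_T,\QQ)\oplus H_1(D,\QQ)$ is $4$
minus the number of its fixed points on $C_T$. By \eqref{eq_fix}, $T$ is the set of non-zero
elements whose trace is not $4$. The same holds for $T'$, whence $T'=\alpha(T)$.
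\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibre bundles and Zariski pairs}

\begin{defin}
Irreducible plane curves $B_1,\dots,B_N$ form a \emph{Zariski multiplet} (a \emph{Zariski pair}
if $N=2$) if they have the same degree and the same number of singular points of each topological
type, while no two of the pairs $(\PP^2,B_i)$ are homeomorphic.
\end{defin}

Our curves are supplied by the following classical theorem.

\begin{theo}\cite[Theorem 1.1]{CiF11}\label{thm_generic}
Let $p\colon S\to\PP^2$ be a generic linear projection of a smooth irreducible projective surface
of degree $\nu\geq3$. Its ramification curve $R$ is smooth and irreducible, and its branch curve
$B$ is irreducible with nodes and ordinary cusps as only singularities. There is one simple
ramification point over a smooth point of $B$, there are two over a node, and there is one double
ramification point over a cusp.
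\end{theo}

Thus $R$ is the normalization of $B$, and $p^*B=2R+Q$ with $Q$ reduced. The curves $R$ and $Q$
meet only over the singular points of $B$. At a point of $R$ over a node or a cusp, $p$ has the
following standard form in suitable coordinates $(x,y)$ on $S$ and $(s,t)$ on $\PP^2$, see
\cite[\S1.3, \S2.1]{K99}:
\begin{equation}\label{eq_local}
\begin{array}{l|c|c|c|c}
 & p(x,y) & B & R & Q\\ \hline
\mbox{node} & (x^2,\,y) & st=0 & x=0 & y=0\\
\mbox{cusp} & (x,\,y^3-3xy) & 4s^3=t^2 & x=y^2 & 4x=y^2
\end{array}
\end{equation}

\begin{defin}
For each admissible $T$ we embed $S_T$ by $|2K|$ and choose a generic projection
$p_T\colon S_T\to\PP^2$. We denote its branch curve by $B_T$.
\end{defin}

We omit the index $T$ when only one set is involved.

\begin{lem}\label{lem_numbers}
The projection $p_T$ has degree $\nu=4K^2$, and $R^2=49K^2$. The curve $B_T$ has degree $d=14K^2$,
and its numbers of cusps and nodes are
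\[
c=\frac{135}{2}K^2=\frac{135}{28}d,\qquad n=\frac12d^2-\frac{233}{28}d.
\]
\end{lem}

\begin{proof}
A line pulls back to $2K$, so $\nu=4K^2$ and $R\sim K+3\cdot2K=7K$. Hence $d=2K\cdot R=14K^2$,
and $e(R)=-R(R+K)=-56K^2=-4d$. For $z\in\PP^2$ the sum $|p^{-1}(z)|+|p^{-1}(z)\cap R|$ is $\nu-1$
if $z$ is a cusp and $\nu$ otherwise. So $e(S)+e(R)=3\nu-c$, which gives $c$ because
$e(S)=K^2/2$. The genus formula $e(R)=3d-d^2+2n+2c$ then gives $n$.
\end{proof}

A \emph{meridian} of a curve is the class of a loop which follows a path in the complement,
circles once around a smooth point of the curve, and returns along the same path. We allow both
orientations. Since $B$ is irreducible, its meridians are the conjugates of any one of them and
of its inverse. They generate $\pi_1(\PP^2\setminus B)$. The monodromy
\[
\mu\colon\pi_1(\PP^2\setminus B)\longrightarrow\sym_\nu
\]
of $p$ sends them to transpositions. It is onto, because a transitive group generated by
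transpositions is the full symmetric group.

\begin{prop}[cf.\ \cite{K99}]\label{prop_unique}
Every epimorphism $\mu'\colon\pi_1(\PP^2\setminus B_T)\to\sym_\nu$ which sends meridians to
transpositions is conjugate to $\mu$.
\end{prop}

\begin{proof}
Note that $\nu=4K^2\geq7$. If the normal subgroup $\mu'(\ker\mu)$ of $\sym_\nu$ is trivial, then
$\mu$ and $\mu'$ differ by an automorphism of $\sym_\nu$, which is inner, and we are done.
Otherwise it contains the alternating group, so $(\mu,\mu')$ is transitive on
$\{1,\dots,\nu\}^2$. We show that this is impossible.

Let $p'\colon S'\to\PP^2$ be the normal covering with monodromy $\mu'$, and let $X$ be the
normalization of $S\times_{\PP^2}S'$. By transitivity $X$ is irreducible. The projection
$q\colon X\to S$ has degree $\nu$, and over $S\setminus(R\cup Q)$ its monodromy is
$\mu'\circ p_*$.

We first describe $q^*R$. Under $p_*$ a meridian of $R$ becomes the square of a meridian of $B$,
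so it acts trivially. A meridian of $Q$ becomes a meridian of $B$, so it acts as a transposition.
Hence $q$ is unramified outside $Q$, and near a smooth point of $Q$ it consists of $\nu-2$
trivial sheets and the double covering branched along $Q$. By \eqref{eq_local} this applies at
every point of $R\cap Q$. Over a node the double covering is $w^2=y$, and $R$ pulls back to the
smooth curve $x=0$. Over a cusp it is $w^2=4x-y^2$, and $R$ pulls back to $w^2=3y^2$. Thus $q^*R$
lies in the smooth locus of $X$, and it is a reduced curve whose only singularities are $c$
nodes.

Next we split $q^*R$. Let $A$ be the sum of those components which project into the ramification
curve of $p'$. Over a smooth point of $B=\{s=0\}$, each of $p$ and $p'$ has exactly one
ramification point, with local equations $u^2=s$ and $v^2=s$. There the fibre product consists of
the two sheets $v=\pm u$, which are separated in $X$. Hence $q_*A=2R$, and $A\cdot q^*R=2R^2$.
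The curves $A$ and $q^*R-A$ can meet only at the $c$ nodes, and transversally, so
\[
A^2=A\cdot q^*R-A\cdot(q^*R-A)\geq 2R^2-c.
\]
The Hodge index theorem, on a resolution of the singular points of $X$, now yields
\[
\nu R^2\,(2R^2-c)\;\leq\;(q^*R)^2\,A^2\;\leq\;(A\cdot q^*R)^2\;=\;4(R^2)^2.
\]
With $R^2=49K^2$ and $c=\frac{135}2K^2$ this says $\nu\leq\frac{392}{61}<7$, a contradiction.
\end{proof}

\begin{theo}\label{theo_ZP}
If two admissible sets $T,T'$ lie in different $\Aut(G)$-orbits, then $B_T,B_{T'}$ are a Zariski
pair. In fact no isomorphism $\pi_1(\PP^2\setminus B_T)\to\pi_1(\PP^2\setminus B_{T'})$ maps the
meridians onto the meridians.
\end{theo}

\begin{proof}
By Lemmas \ref{lem_2K} and \ref{lem_numbers}, the numbers $\nu,d,n,c$ depend only on $h$. A
homeomorphism of the pairs takes some smooth point of $B_T$ to a smooth point of $B_{T'}$. The
local fundamental groups of the complements at these points are infinite cyclic, generated by
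meridians, so the induced isomorphism maps meridians onto meridians. It is therefore enough to
prove the second claim.

Suppose that $\varphi$ is such an isomorphism. By Proposition~\ref{prop_unique} we can number the
sheets so that $\mu_{T'}\circ\varphi=\mu_T$. Then $\varphi$ identifies the stabilizers of the
first sheet,
\[
\Lambda_T=\pi_1(S_T\setminus p_T^{-1}(B_T))\quad\mbox{and}\quad
\Lambda_{T'}=\pi_1(S_{T'}\setminus p_{T'}^{-1}(B_{T'})).
\]
The kernel of the surjection $\Lambda_T\to\pi_1(S_T)$ is generated by the meridians of $Q$ and of
$R$. By lifting paths, the former are exactly the meridians $m$ of $B_T$ with $m\in\Lambda_T$,
and the latter are the squares of those with $m\notin\Lambda_T$. This description is preserved by
$\varphi$. So $\pi_1(S_T)\cong\pi_1(S_{T'})$, contrary to Proposition~\ref{prop_pi1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Zariski multiplets}

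It remains to count orbits of admissible sets. We obtain Theorem~\ref{thm main} with explicit
degrees.

\begin{theo}\label{thm main2}
Let $h\geq4$ and $d=28(h-1)4^h(4^h-4)$. There exists a Zariski multiplet of $N_d$ irreducible
plane curves of degree $d$, whose singularities are $\frac12d^2-\frac{233}{28}d$ nodes and
$\frac{135}{28}d$ cusps, with
\[
\log_2N_d\quad\geq\quad\sqrt{\frac{d}{28\log_2d}}.
\]
For each $\varepsilon>0$ this bound exceeds $(\frac8{14}d)^{\frac1{2+\varepsilon}}$ as soon as
$h$ is large enough.
\end{theo}

\begin{proof}
Choose one admissible set $T$ from each $\Aut(G)$-orbit, and let $N_d$ be the number of orbits.
The curves $B_T$ form a Zariski multiplet by Theorem~\ref{theo_ZP}. Their degree and
singularities are given by Lemmas \ref{lem_2K} and \ref{lem_numbers}.

There are $\binom{r-1}{r/2}$ admissible sets. This is the largest of the $r$ binomial
coefficients $\binom{r-1}{j}$, so it is at least $2^{r-1}/r$. Since $|\Aut(G)|\leq2^{4h^2}$ and
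$r=4^h$ with $h\geq4$, we find
\[
\log_2N_d\;\geq\;r-1-2h-4h^2\;\geq\;r/2.
\]
Moreover $2^{4h}=r^2\leq d$, so $d\leq28hr^2\leq7r^2\log_2d$, that is,
$r/2\geq\sqrt{d/(28\log_2d)}$. The last assertion holds because
$\frac1{2+\varepsilon}<\frac12$ and $d\to\infty$ with $h$.
\end{proof}

We remark in closing that, by Theorem~\ref{theo_ZP}, the members of these multiplets are
distinguished by the same invariant as in \cite{LP20}: the fundamental group of the complement
together with its meridians.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
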